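# Smallest covers of hyperbolic and Hermitian polar spaces of odd rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** A cover of a finite polar space is a set of generators whose union contains every point. The counting bound for covers is attained exactly by spreads, and when no spread exists one asks by how much it must be exceeded. In even characteristic, the only quadrics without a spread are the hyperbolic quadrics $Q^+(2n-1,q)$ of odd rank $n$. Their smallest covers were determined for $n=3$ by Eisfeld, Storme, and Sziklai. We show for all odd $n\ge3$ and all $q$ that every cover has more than $q^{n-1}+(1-1/q)q^{(n-1)/2}$ generators. For even $q$, we construct covers of size $q^{n-1}+q^{(n-1)/2}$ if $n\equiv3\pmod 4$, and of this size up to lower-order terms if $n\equiv1\pmod 4$. This determines the order of the excess over the counting bound in every odd rank, and its leading term as $q\to\infty$. For $n\equiv 3\pmod 4$ and even $q\ge4$, we obtain the exact minimum for covers by generators of one family. We also bound covers of Hermitian polar spaces of odd rank and show that the smallest cover of $H(5,q^2)$ has $q^5+q^3+O(q^2)$ planes. The proofs combine Delsarte's inequalities with a weighted form of the Bose–Burton theorem.

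## 1. Introduction

Spreads of polar spaces are a central topic in finite geometry, with close ties to translation planes and Kerdock codes; see [12], [13], [18]. A *spread* is a set of generators that partitions the points. Many polar spaces have none, and there are then two natural ways of coming close to one. The packing problem asks for the largest set of pairwise disjoint generators. It is a coding problem in the association scheme on the generators, so Delsarte's linear programming method [7] applies to it; see [19], for example. The covering problem asks for the smallest set of generators that contains every point. Here the linear relaxation returns only the counting bound.

Much of the work on covers concerns small rank. For rank two, we refer to [11], [14], [15]. Eisfeld, Storme, and Sziklai [9] proved that the smallest cover of the Klein quadric $Q^+(5,q)$ has $q^2+q$ planes. In higher rank, covers by subspaces smaller than generators were studied in [10] and [6].

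The Klein quadric is the first member of the family $Q^+(2n-1,q)$ with $n$ odd. None of these quadrics has a spread, because no three of their generators are pairwise disjoint. The counting bound for a cover is $q^{n-1}+1$, and the standard example has $q^{n-1}+q^{n-2}+\dots+1$ generators. To our knowledge, for $n\geq5$ not even the order of magnitude of the smallest possible excess over the counting bound was known. In this paper, we show that for even $q$ it is the square root of the counting bound.

Our first main result, Theorem 3.1, gives lower bounds that hold for every odd rank. For $n=3$, it recovers the sharp bound of [9]. Our second main result, Theorem 3.2, gives constructions that are close to these bounds and attain two of them exactly. The method also applies to the Hermitian polar spaces $H(2n-1,q^2)$ of odd rank, for which we obtain Theorem 3.4.

The paper is arranged as follows. Section 2 collects the required facts on polar spaces, and Section 3 states the results and says what remains open. In Section 4, we derive an inequality that every cover satisfies. We deduce the lower bounds from it in Section 5 and give the constructions in Section 6.

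## 2. Covers of polar spaces

We refer to [4, § 9.4] and [12] for the facts in this section. All dimensions are vector space dimensions.

Let $V$ be a $2n$-dimensional vector space over $\mathbb F_p$, where $p$ is a prime power. We consider two polar spaces $\mathcal P$ of rank $n$ in $V$.

| type | name | form | $p$ | $s$ |
|---|---|---|---|---|
| $D_n$ | $Q^+(2n-1,q)$ | hyperbolic quadratic | $q$ | $q^{n-1}+1$ |
| ${}^2A_{2n-1}$ | $H(2n-1,q^2)$ | Hermitian | $q^2$ | $q^{2n-1}+1$ |

A subspace is *totally isotropic* if the form vanishes on it. The *points* and *generators* of $\mathcal P$ are the totally isotropic subspaces of dimension $1$ and $n$, respectively. We write $\perp$ for orthogonality with respect to the associated nondegenerate bilinear or Hermitian form. Every generator $y$ satisfies $y^\perp=y$. Put
$$[k]=\frac{p^k-1}{p-1}.$$
A generator contains $[n]$ points, the polar space has $s[n]$ points, and all points lie on the same number of generators.

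A *cover* of $\mathcal P$ is a set of generators such that every point lies in at least one of them. We write $c(\mathcal P)$ for the smallest size of a cover. Then $c(\mathcal P)\ge s$, with equality if and only if $\mathcal P$ has a spread.

Let $z$ be a generator and let $n\ge2$. Every point $P$ outside $z$ lies in the generator $P+(P^\perp\cap z)$. Hence the generators that meet $z$ in a hyperplane of $z$ form a cover. This is the standard example, and it gives
$$c(D_n)\le[n]\qquad\text{and}\qquad c({}^2A_{2n-1})\le q[n].\tag{1}$$

### Hyperbolic polar spaces

The generators of $D_n$ fall into two *halves*, each of size $\prod_{i=1}^{n-1}(q^i+1)$. Two generators $y,y'$ are in the same half if and only if $\dim(y\cap y')\equiv n\pmod2$. Thus, for odd $n$, any two generators in the same half meet. For even $n$, every spread lies in one half. Every totally isotropic $(n-1)$-space lies in exactly two generators, one from each half, and the isometry group is transitive on the set of all generators. We write $c(\frac12D_n)$ for the smallest size of a cover that lies in one half.

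For even $r$, the space $D_r$ is known to have a spread in the following cases:

- $q$ is even [8];
- $r=2$;
- $r=4$, and $q$ is prime or $q\not\equiv1\pmod3$ [5], [13].

### Hermitian polar spaces

The space ${}^2A_{2n-1}$ has no spread for $n\ge 2$ [18]. The pairs of generators with $\dim(y\cap y')=n-i$ form the $i$-th relation of an association scheme. In the standard ordering, its last $Q$-numbers are $Q_n(i)=\mu_n(-q)^{-i}$ with $\mu_n>0$; see [17] or [16, § 4]. Delsarte's inequality [7, Thm. 3.3] therefore gives
$$\sum_{y,y'\in Z}(-q)^{\dim(y\cap y')-n}\ge0\tag{2}$$
for every set $Z$ of generators. This inequality underlies Vanhove's bound [19] on partial spreads.

## 3. Main results

Throughout this section, $n=2a+1$ with $a\ge1$. We begin with the lower bounds for hyperbolic polar spaces.

**Theorem 3.1.** *Let $Y$ be a cover of $D_n$.*

*(a) We have $|Y|\ge q^{2a}+q^a-q^{a-1}+1$.*

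*(b) If each half contains at least $4q^{2a}/(q-1)$ members of $Y$, then $|Y|\ge q^{2a}+q^a$.*

*(c) If $q\ge4$ and $Y$ lies in one half, then $|Y|\ge q^{2a}+q^a+1$.*

To state the upper bounds, write $n-1=2^hu$ with $u$ odd and put
$$\gamma(n)=\sum_{i=0}^{h}q^{(n-1)/2^i}.$$
For example, $\gamma(3)=q^2+q$, $\gamma(5)=q^4+q^2+q$, and $\gamma(7)=q^6+q^3$.

**Theorem 3.2.** *Suppose that $q$ is even, or that $n\le5$, or that $n\le9$ and $D_4$ has a spread. Then*
$$c(D_n)\le\gamma(n)\qquad\text{and}\qquad c(\tfrac12D_n)\le\gamma(n)+1.$$
*If in addition $a$ is odd, then for each $j=1,\dots,q^a$ there is a cover with $jq^a$ members in one half and $(q^a+1-j)q^a$ members in the other.*

For $n=3$, Theorem 3.1 (a) and Theorem 3.2 give $c(D_3)=q^2+q$, which is the result of [9]. In general, we obtain the following.

**Corollary 3.3.** *Let $q$ be even.*

*(a) If $n\equiv3\pmod4$, then*
$$\Big(1-\frac1q\Big)q^{(n-1)/2}<c(D_n)-q^{n-1}\le q^{(n-1)/2}.$$

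*(b) If $n\equiv1\pmod4$, then*
$$\Big(1-\frac1q\Big)q^{(n-1)/2}<c(D_n)-q^{n-1}<q^{(n-1)/2}+2q^{(n-1)/4}.$$

*(c) If $n\equiv3\pmod4$ and $q\ge4$, then*
$$c(\tfrac12D_n)=q^{n-1}+q^{(n-1)/2}+1.$$

*Proof.* If $n\equiv 3\pmod 4$, then $\gamma(n)=q^{2a}+q^a$. Otherwise $\gamma(n)-q^{2a}-q^a$ is a sum of distinct powers of $q$, the largest being $q^{a/2}$, so it is less than $2q^{a/2}$. Now apply Theorems 3.1 and 3.2. ∎

Taking $j=q^a/2$ in Theorem 3.2 shows that Theorem 3.1 (b) is also sharp for $n\equiv3\pmod4$ and even $q\ge16$.

The number $c(\mathcal P)$ is the chromatic number of the graph on the points of $\mathcal P$ in which non-orthogonal points are adjacent. For $q=2$, the points of $D_n$ correspond to the nonidentity real symmetric Pauli operators on $n$ qubits, and orthogonality corresponds to commutation. So for odd $n$, the least number of commuting families that contain all these operators is $2^{n-1}+\Theta(2^{n/2})$.

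Our last result concerns Hermitian polar spaces.

**Theorem 3.4.** *We have*
$$c({}^2A_{2n-1})\ge q^{2n-1}+q^n-q^{n-1}-(n+1)\,q\ln q.$$
*In particular, by (1),*
$$q^5+q^3-q^2-4q\ln q\le c({}^2A_5)\le q^5+q^3+q.$$

We do not determine $c(D_n)$ exactly for $n\ge5$. We conjecture that the upper bound in Corollary 3.3 (a) is the true value. By Theorem 3.1 (b) and (c), a smaller cover with $q\geq 4$ would have to meet both halves, and one of them in fewer than $4q^{n-1}/(q-1)$ generators. For odd $q$ and $n\ge11$, and for Hermitian polar spaces with $n\ge5$, we have no construction that matches the lower bounds.

## 4. The excess of a cover

In this section, $\mathcal P$ is either of the two polar spaces and $Y$ is a cover of size $s+\delta$. For a point $P$ of $\mathcal P$, let $m(P)$ be the number of members of $Y$ that contain $P$, and call $e(P)=m(P)-1\ge0$ the *excess* of $P$. For a subspace $U$ of $V$, let $e(U)$ be the sum of the excesses of the points of $\mathcal P$ in $U$. Double counting gives
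$$e(V)=\delta[n]\tag{3}$$
and
$$e(y)=\sum_{y'\in Y\setminus\{y\}}[\dim(y\cap y')]\qquad\text{for all }y\in Y.\tag{4}$$

The excess is a standard tool for studying covers [9], [11]. The next lemma is the familiar fact that it is a weighted tight set (compare [1]). We include the short proof.

**Lemma 4.1.** *If $L$ is a totally isotropic subspace of dimension $n-j$, then*
$$e(L^\perp)=\delta[j]+p^je(L).$$
*In particular, $e(P)\le\delta$ for every point $P$.*

*Proof.* For every generator $y$, we have $(y\cap L^\perp)^\perp=y+L$, and so $\dim(y\cap L^\perp)=j+\dim(y\cap L)$. Hence
$$[\dim(y\cap L^\perp)]=[j]+p^j[\dim(y\cap L)].\tag{5}$$
Summing (5) over $Y$ gives
$$\sum_{P\subseteq L^\perp}m(P)=(s+\delta)[j]+p^j\sum_{P\subseteq L}m(P).$$
Now sum (5) over all generators and divide by the number of generators through a point. This shows that $L^\perp$ contains $s[j]+p^j[n-j]$ points of $\mathcal P$. Subtracting gives the identity.

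For $L=P$, the identity and (3) give $\delta[n-1]+p^{n-1}e(P)\le\delta[n]$, that is, $e(P)\le\delta$. ∎

The Bose–Burton theorem [3] states that a set of points meeting every subspace of codimension $j$ has at least $[j+1]$ elements. We need a weighted version, which follows from the usual projection argument. Put
$$\varphi(x)=\frac{x}{x+1}.$$
For $x,x'\geq0$, the function $\varphi$ is increasing and satisfies $\varphi(x+x')\le\varphi(x)+\varphi(x')$.

**Lemma 4.2.** *Let $U$ be a vector space over $\mathbb F_p$ of finite dimension at least $j+1$, and let $w$ assign a nonnegative integer to each $1$-space of $U$. Let $t\geq0$, and suppose that every subspace of codimension $j$ has total weight at least $t$. Then*
$$\sum_P\varphi(w(P))\ge[j+1]\,\varphi(t),$$
*where the sum is over all $1$-spaces of $U$.*

*Proof.* We use induction on $\dim U$. If $\dim U=j+1$, then each of the $[j+1]$ one-dimensional subspaces has weight at least $t$, and the claim follows.

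Let $\dim U\ge j+2$. If all weights are positive, then the sum is at least $[j+2]/2>[j+1]$. Otherwise choose $P_0$ with $w(P_0)=0$, and give each $1$-space $\ell/P_0$ of $U/P_0$ the total weight of $\ell$. Every subspace of codimension $j$ in $U/P_0$ then has weight at least $t$. Since $\varphi$ is subadditive, the sum for $U/P_0$ is at most the sum for $U$. The induction hypothesis completes the proof. ∎

From now on, we let $n=2a+1$ and write
$$Q=p^a\qquad\text{and}\qquad\rho=\frac{[a]}{[a+1]}<\frac1p.$$
Then $[n]=(Q+\rho)[a+1]$. All our lower bounds, apart from the case $q=2$ of Theorem 3.1 (a), come from the following inequality.

**Proposition 4.3.** *For $y\in Y$, put*
$$t(y)=\max\left\{0,\left\lceil\frac{e(y)-\delta[a]}{Q}\right\rceil\right\}.$$
*Then*
$$\delta(Q+\rho)\ge|Y|-\sum_{y\in Y}\frac1{t(y)+1}.$$

*Proof.* Let $y\in Y$, and let $L$ be a subspace of codimension $a$ in $y$. Since $y\subseteq L^\perp$ and the excess is nonnegative, Lemma 4.1 gives
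$$e(y)\le e(L^\perp)=\delta[a]+Q\,e(L).$$
As $e(L)$ is a nonnegative integer, we have $e(L)\ge t(y)$. Lemma 4.2 with $U=y$ and $j=a$ now gives
$$\sum_{P\subseteq y}\frac{e(P)}{m(P)}=\sum_{P\subseteq y}\varphi(e(P))\ge[a+1]\left(1-\frac1{t(y)+1}\right).$$
Sum this over $y\in Y$. Each point $P$ occurs $m(P)$ times, so the left-hand side becomes $\delta[n]$ by (3). Dividing by $[a+1]$ gives the result. ∎

## 5. Lower bounds

To apply Proposition 4.3, we need $e(y)$ to be large for most $y\in Y$. By (4), this means that the members of $Y$ must meet often, which is forced when the rank is odd. We write $N=|Y|$.

### 5.1. Hyperbolic polar spaces

Here $p=q$, $Q=q^a$, and $N=Q^2+1+\delta$. Let $N_1$ and $N_2$ be the numbers of members of $Y$ in the two halves. Any two generators in the same half meet, so (4) gives
$$e(y)\ge N_i-1\qquad\text{for every $y\in Y$ in the $i$-th half.}\tag{6}$$
Put
$$K=\delta[a]+1\qquad\text{and}\qquad t_i=\max\left\{0,\left\lceil\frac{N_i-K}{Q}\right\rceil\right\}.$$
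Then Proposition 4.3 implies
$$\delta(Q+\rho)\ge N-S,\qquad\text{where }S=\frac{N_1}{t_1+1}+\frac{N_2}{t_2+1}.\tag{7}$$
Since $N_i\le K+t_iQ$, we also have
$$\frac{N_i}{t_i+1}\le Q+\frac{K-Q}{t_i+1}.\tag{8}$$

Each half has more than $Q^2+Q$ generators, and adding generators to a cover gives a cover. In each part of the following proof, we may therefore assume that a counterexample has size exactly one less than the stated bound.

*Proof of Theorem 3.1.* (a) Suppose that $N=Q^2+Q-Q/q$, so that $\delta=Q-Q/q-1$. We distinguish three cases.

*Case $q=2$.* From (6), we obtain
$$\sum_{y\in Y}e(y)\ge N_1(N_1-1)+N_2(N_2-1)\ge\frac{N(N-2)}2\ge\frac{Q^4-1}2.$$
On the other hand, $\delta+1=Q/2$ and $[n]<2Q^2$. Hence Lemma 4.1 and (3) give
$$\sum_{y\in Y}e(y)=\sum_Pm(P)e(P)\le(\delta+1)\,\delta[n]\le\frac{Q^4}2-Q^3,$$
which is a contradiction.

*Case $q\ge3$ and $a=1$.* Here $\delta=q-2$ and $K=q-1<Q$, so $S<2q$ by (8). Now (7) gives
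$$(q-2)\Big(q+\frac1{q+1}\Big)>q^2-q-1.$$
This says that $(q-2)/(q+1)>q-1$, which is false.

*Case $q\ge3$ and $a\ge2$.* We have
$$K=\frac{Q^2}q-\frac Qq-[a]+1\le\frac{Q^2}q.\tag{9}$$
We also have $K\geq Q$, because $\delta\ge q^{a-1}$ and $[a]\ge q$. Moreover,
$$t_1+t_2\ge\frac{N-2K}{Q}\ge\Big(1-\frac2q\Big)Q$$
and
$$\frac1{t_1+1}+\frac1{t_2+1}\le1+\frac1{t_1+t_2+1}.$$
Together with (8) and (9), this gives
$$S\le2Q+(K-Q)+\frac{Q^2/q}{(1-2/q)Q}=K+Q+\frac{Q}{q-2}\le K+2Q.$$
Substitute this into (7). Using $\delta Q=Q^2-Q^2/q-Q$ and the value of $K$ in (9), we find
$$\delta\rho\ge N-K-2Q-\delta Q=[a]-1\ge q^{a-1}.$$
However, $\delta\rho<Q/q=q^{a-1}$, which is a contradiction.

(b) Suppose that $N=Q^2+Q-1$, so that $\delta=Q-2$. The hypothesis gives
$$\frac{8Q^2}{q-1}\le N<\Big(1+\frac1q\Big)Q^2,$$
which forces $q\ge9$. We have $K\le Q[a]<Q^2/(q-1)\le N_i/4$. Hence $t_i+1>3N_i/(4Q)$ for $i=1,2$, and so $S<8Q/3$. From (7), we find
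$$(Q-2)\rho>\frac Q3-1.$$
This is impossible, since $(Q-2)\rho<Q/9$ and $Q\ge9$.

(c) Suppose that $N=N_1=Q^2+Q$ and $N_2=0$, so that $\delta=Q-1$. Then $K\le Q[a]$, and since $q\ge4$, we have
$$t_1+1\ge Q+2-[a]\ge Q+2-\frac{Q-1}3>\frac23(Q+1).$$
Hence $S<3Q/2$. But (7) gives
$$S\ge2Q-(Q-1)\rho>\frac74Q,$$
which is a contradiction. ∎

### 5.2. Hermitian polar spaces

Here $p=q^2$, $Q=q^{n-1}$, and $N=qQ^2+1+\delta$. The role of (6) is played by the following lemma, which comes from applying Delsarte's inequality to subsets of $Y$.

**Lemma 5.1.** *Order the members of $Y$ so that $e(y_1)\le\dots\le e(y_N)$. Then*
$$e(y_i)\ge\frac{i-1-q^n}{q+1}\qquad\text{for all }i=1,\dots,N.$$

*Proof.* For every integer $d\ge0$, we have
$$-(-q)^d\le(q+1)[d]-1.$$
This is an equality for $d=0$, and for $d\ge1$ it follows from $[d]\ge q^{2d-2}$. Apply (2) to $Z=\{y_1,\dots,y_i\}$ and multiply by $q^n$. Since $n$ is odd, we obtain with (4) that
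$$0\le iq^n-\sum_{\substack{y,y'\in Z\\ y\ne y'}}(-q)^{\dim(y\cap y')}\le iq^n+(q+1)\sum_{y\in Z}e(y)-i(i-1).$$
The last sum is at most $i\,e(y_i)$, which gives the claim. ∎

*Proof of Theorem 3.4.* We may assume that $\delta\le q^n$, since otherwise the bound holds. Put
$$K=1+q^n+(q+1)\delta[a]\qquad\text{and}\qquad M=(q+1)Q.$$
By Lemma 5.1, we have $t(y_{K+k})\ge k/M$ whenever $1\le k\le N-K$. Since $N\le M(Q+1)$ and $Q+2\le q^n$, it follows that
$$\sum_{y\in Y}\frac1{t(y)+1}\le K+\sum_{k=1}^N\frac1{1+k/M}\le K+M\ln\Big(1+\frac NM\Big)\le K+Mn\ln q.$$
Substitute this into Proposition 4.3 and use $(q+1)[a]=(Q-1)/(q-1)$ to obtain
$$\delta\Big(Q+\rho-1+\frac{Q-1}{q-1}\Big)\ge Q\big(qQ-q-(q+1)n\ln q\big).$$
The left-hand side is at most $\delta qQ/(q-1)$. Therefore
$$\delta+1\ge(q-1)Q-(q-2)-nq\ln q.$$
Since $q-2\le q\ln q$ and $N=q^{2n-1}+\delta+1$, the theorem follows. ∎

## 6. Constructions

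The aim of this section is to prove Theorem 3.2. We work in $D_n$ with $n=2a+1$ and $Q=q^a$.

For a totally isotropic $k$-space $E$, the quotient $E^\perp/E$ is a polar space of type $D_{n-k}$. We identify its generators with the generators of $D_n$ that contain $E$. Two of them are in the same half of $E^\perp/E$ if and only if they are in the same half of $D_n$. A cover of $E^\perp/E$ covers all points of $D_n$ in $E^\perp$.

**Lemma 6.1.** *Let $W$ be a totally isotropic subspace. Let $D_1',\dots,D_r'$ be subspaces of the dual space $W^*$ that partition its nonzero vectors, and let $E_i\subseteq W$ be the annihilator of $D_i'$. If $Y_i$ is a cover of $E_i^\perp/E_i$ for each $i$, then $Y_1\cup\dots\cup Y_r$ is a cover of $D_n$.*

*Proof.* A point $P$ defines, up to a scalar, a linear functional on $W$. This functional lies in some $D'_i$. Then $P\subseteq E_i^\perp$, so $P$ is covered by $Y_i$. ∎

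We treat odd and even $a$ separately. For $a=1$, the first construction gives covers of the Klein quadric of the size found in [9].

**Proposition 6.2.** *Suppose that $a$ is odd and that $D_{a+1}$ has a spread. Then $c(\frac12D_n)\le Q^2+Q+1$. Moreover, for each $j=1,\dots,Q$, there is a cover with $jQ$ members in one half and $(Q+1-j)Q$ members in the other.*

*Proof.* Let $W$ be a totally isotropic subspace of dimension $2a$, and let $z$ and $z'$ be the two generators containing it. Partition $W^*$ into $Q+1$ subspaces of dimension $a$. Their annihilators $E_1,\dots,E_{Q+1}$ have dimension $a$ and pairwise meet trivially, so they partition the points of $W$. Each quotient $E_i^\perp/E_i$ has type $D_{a+1}$, and therefore has a spread of size $Q+1$ through any prescribed generator.

First, choose for every $i$ a spread $Y_i$ that contains $z$. By Lemma 6.1, the union of these spreads is a cover. It lies in the half of $z$ and has at most $(Q+1)Q+1$ members.

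Second, let $1\le j\le Q$. Choose $Y_i$ to contain $z$ for $i\le j$ and to contain $z'$ for $i>j$. Then $Y_i$ lies in the half of $z$ for $i\le j$ and in the half of $z'$ for $i>j$. Put
$$Y=(Y_1\cup\dots\cup Y_{Q+1})\setminus\{z,z'\}.$$
A generator that belongs to two of the spreads contains $W$, and hence is $z$ or $z'$. So $Y$ has $jQ$ members in one half and $(Q+1-j)Q$ in the other.

It remains to check that $Y$ covers every point $P$.

- If $P$ lies in neither $z$ nor $z'$, this follows from Lemma 6.1.
- If $P$ lies in $W$, then it lies in some $E_i$, and thus in all members of $Y_i$.
- If $P$ lies in $z$ but not in $W$, then $P\subseteq E_{Q+1}^\perp$, so $P$ lies in some $y\in Y_{Q+1}$. We have $y\ne z'$ because $z\cap z'=W$. We have $y\ne z$ because $Y_{Q+1}$ lies in the half of $z'$. Hence $y\in Y$.
- If $P$ lies in $z'$ but not in $W$, the same argument applies with $Y_1$. ∎

**Proposition 6.3.** *Suppose that $a$ is even and that $D_a$ has a spread. Then*
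$$c(D_n)\le Q^2+c(D_{a+1})\qquad\text{and}\qquad c(\tfrac12D_n)\le Q^2+c(\tfrac12D_{a+1}).$$

*Proof.* Let $z$ be a generator. Its dual space has dimension $2a+1$, and so has a partition into one subspace of dimension $a+1$ and $q^{a+1}$ subspaces of dimension $a$ [2]. Such a partition arises by intersecting a partition of $\mathbb F_q^{2a+2}$ into $(a+1)$-spaces with a hyperplane. Let $E_0$ and $E_1,\dots,E_{q^{a+1}}$ be the corresponding annihilators in $z$. Then $E_0^\perp/E_0$ has type $D_{a+1}$, and $E_i^\perp/E_i$ has type $D_a$ for $i\ge1$.

Let $Y_0$ be a smallest cover of $E_0^\perp/E_0$. For $i\ge1$, let $Y_i$ be a spread of $E_i^\perp/E_i$ that contains $z$, so that $|Y_i\setminus\{z\}|=q^{a-1}$. Since $z\subseteq E_0^\perp$, the points of $z$ are covered by $Y_0$. By Lemma 6.1, the set
$$Y_0\cup\bigcup_{i\ge1}\big(Y_i\setminus\{z\}\big)$$
is therefore a cover. Its size is at most $|Y_0|+q^{a+1}q^{a-1}=|Y_0|+Q^2$.

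For $i\ge1$, the spread $Y_i$ lies in the half of $z$. Taking for $Y_0$ a smallest cover within that half gives the second inequality. ∎

*Proof of Theorem 3.2.* We use induction on $n$. If $a$ is odd, then $\gamma(n)=Q^2+Q$ and we apply Proposition 6.2. If $a$ is even, then $\gamma(n)=Q^2+\gamma(a+1)$, and we apply Proposition 6.3 and the induction hypothesis.

All spreads used are in hyperbolic polar spaces of even rank, so they exist if $q$ is even. For $n\le5$ only rank $2$ occurs, and for $n\le9$ only ranks $2$ and $4$ occur. ∎

## References

[1] J. Bamberg, J. De Beule, and F. Ihringer. Weighted intriguing sets in finite polar spaces. arXiv:1502.01926.

[2] A. Beutelspacher. Partial spreads in finite projective spaces and partial designs. *Math. Z.* 145 (1975), 211–229.

[3] R. C. Bose and R. C. Burton. A characterization of flat spaces in a finite geometry and the uniqueness of the Hamming and the MacDonald codes. *J. Combin. Theory* 1 (1966), 96–104.

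[4] A. E. Brouwer, A. M. Cohen, and A. Neumaier. *Distance-regular graphs*. Springer, 1989.

[5] J. H. Conway, P. B. Kleidman, and R. A. Wilson. New families of ovoids in $O_8^+$. *Geom. Dedicata* 26 (1988), 157–170.

[6] A. Cossidente and F. Pavese. On line covers of finite projective and polar spaces. arXiv:1807.00156.

[7] P. Delsarte. An algebraic approach to the association schemes of coding theory. *Philips Res. Rep. Suppl.* 10 (1973).

[8] R. H. Dye. Partitions and their stabilizers for line complexes and quadrics. *Ann. Mat. Pura Appl.* 114 (1977), 173–194.

[9] J. Eisfeld, L. Storme, and P. Sziklai. Minimal covers of the Klein quadric. *J. Combin. Theory Ser. A* 95 (2001), 145–157.

[10] J. Eisfeld, L. Storme, and P. Sziklai. Minimal covers of $Q^+(2n+1,q)$ by $(n-1)$-dimensional subspaces. *J. Algebraic Combin.* 15 (2002), 231–240.

[11] J. Eisfeld, L. Storme, T. Szőnyi, and P. Sziklai. Covers and blocking sets of classical generalised quadrangles. *Discrete Math.* 238 (2001), 35–51.

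[12] J. W. P. Hirschfeld and J. A. Thas. *General Galois geometries*. Springer, 2016.

[13] W. M. Kantor. Ovoids and translation planes. *Canad. J. Math.* 34 (1982), 1195–1207.

[14] A. Klein and K. Metsch. New results on covers and partial spreads of polar spaces. *Innov. Incidence Geom.* 1 (2005); corrections in 11 (2010), 237–240.

[15] K. Metsch. The sets closest to ovoids in $Q^-(2n+1,q)$. *Bull. Belg. Math. Soc. Simon Stevin* 5 (1998), 389–392.

[16] K.-U. Schmidt and C. Weiß. The linear programming optimum for packings in classical association schemes. arXiv preprint, 2025.

[17] D. Stanton. Some $q$-Krawtchouk polynomials on Chevalley groups. *Amer. J. Math.* 102 (1980), 625–662.

[18] J. A. Thas. Old and new results on spreads and ovoids of finite classical polar spaces. *Ann. Discrete Math.* 52 (1992), 529–544.

[19] F. Vanhove. The maximum size of a partial spread in $H(4n+1,q^2)$ is $q^{2n+1}+1$. *Electron. J. Combin.* 16 (2009), Note 13.
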